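\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\bm}{\mathbf{m}}
\def\mc{\mathcal}

\begin{document}

\title[$m$-cluster tilting objects and $m$-Tamari lattices]{The $m$-Tamari lattice as a derived normal form for the $m$-cluster tilting objects of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the algebra whose vertices are the $m$-cluster tilting objects of a Dynkin quiver, and whose basis consists of the pairs of them which are two-term with respect to each other. We show that its derived category does not depend on the orientation of the quiver. In type $A_n$ we construct a tilting complex which identifies this category with the derived category of the $m$-Tamari lattice. The same construction realizes every rational Tamari lattice from an interval of silting objects.
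\end{abstract}
\maketitle

\section{Introduction}

Let $H=kQ$ be the path algebra of a Dynkin quiver over an algebraically closed field. The $m$-cluster category $\mc C_m(H)=\mc D^b(H)/\tau^{-1}[m]$ categorifies the generalized cluster complex of Fomin and Reading \cite{FR}, \cite{T}. In type $A_n$ its $m$-cluster tilting objects correspond to the divisions of an $((n+1)m+2)$-gon into $(m+2)$-gons. Extending \cite{BV}, Murphy \cite{M} used rotations of diagonals, his elementary polygonal moves, to classify the components of their endomorphism algebras up to derived equivalence. These algebras are gentle, and the derived classification of gentle algebras has since been completed \cite{APS}.

In this paper we study the structure formed by all the $m$-cluster tilting objects together with the moves between them. For basic silting objects $U,V$ of $\mc D^b(H)$ write
$$U\leqslant V\quad\text{if}\quad \Hom(U,V[i])=0\text{ for all }i>0,$$
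so that $U\leqslant U[1]$. The $m$-cluster tilting objects lift bijectively to the interval $\mc S_m(Q)=[H,H[m]]$ \cite{BRT}. This poset is the $m$-Cambrian lattice of Stump, Thomas and Williams \cite{STW}. Its covering relations are mutations, which in type $A_n$ are elementary polygonal moves.

For $m=1$ the derived category of this lattice is well studied. It is independent of the orientation of $Q$ \cite{L} (see also \cite{Go}) and it is fractionally Calabi--Yau \cite{Ro}, \cite{K}. For the linear orientation of $A_n$ the lattice is the Tamari lattice.

For $m\geqslant2$ there is a second generalization of the Tamari lattice, the $m$-Tamari lattice, which arose from diagonal harmonics \cite{BPR}. It is this lattice, together with its rational versions, which Chapoton \cite{C} relates to singularity theory. It has as many elements as the linear $m$-Cambrian lattice, but the two are in general not isomorphic, and enumerative relations between them were conjectured in \cite{STW}. Their incidence algebras are in general not derived equivalent either (remark \ref{needed}). Our aim is to show that they become derived equivalent once the following zero relations are imposed on the cluster side.

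\begin{defn}
Let $\mc S$ be a finite set of basic silting objects. The \emph{two-term algebra} $R(\mc S)$ has a basis $e_{UV}$, indexed by the pairs $U,V\in\mc S$ with $U\leqslant V\leqslant U[1]$. Its multiplication is given by $e_{UV}e_{VW}=e_{UW}$ if $W\leqslant U[1]$, all other products being zero. We put $R_m(Q)=R(\mc S_m(Q))$.
\end{defn}

Thus $R_m(Q)$ is a quotient of the incidence algebra of $\mc S_m(Q)$, and it is the whole incidence algebra when $m=1$. The main result is the following.

\begin{thm}\label{main}
Let $m,n\geqslant1$ and let $Q$ be any quiver of type $A_n$. Then $R_m(Q)$ is derived equivalent to the incidence algebra of the $m$-Tamari lattice of size $n+1$.
\end{thm}

The proof applies to a larger class of the $\nu$-Tamari lattices of \cite{PV}, which are indexed by lattice paths $\nu$ with north steps $N$ and east steps $E$.

\begin{thm}\label{general}
Let $Q$ be the linear orientation of $A_n$. Let $m_1,\dots,m_n$ be non-negative integers such that
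\begin{equation}\label{star}
m_l\geqslant m_i-1\quad\text{whenever } i<l. \tag{$*$}
\end{equation}
Then there is a silting object $T\geqslant H$ such that $R([H,T])$ is derived equivalent to the incidence algebra of the $\nu$-Tamari lattice for $\nu=NE^{m_1}N\cdots NE^{m_n}N$.
\end{thm}

For $h=n+1$ and $b$ coprime to $h$, the numbers $m_i=\lfloor ib/h\rfloor-\lfloor(i-1)b/h\rfloor$ satisfy \eqref{star} and give the rational Tamari lattice with parameters $h,b$. So every rational Tamari lattice is covered, and the interval $[H,T]$ then has $\frac1{h+b}\binom{h+b}{h}$ elements.

For $n=1$ the algebra $R_m(Q)$ is a line of $m$ arrows with all compositions zero, and the $m$-Tamari lattice is a chain. Theorem \ref{main} is then the removal of a string of relations which is used in \cite[section 3]{M}. For general $n$ we perform such a reduction in $n$ directions at once. We do not obtain a normal form in types $D$ and $E$, and we do not extend the classification of individual $m$-cluster tilted algebras to other types.

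Section \ref{sec:arrays} describes the silting objects of type $A_n$ by arrays of integers and turns the relation $U\leqslant V\leqslant U[1]$ into an interlacing condition. In section \ref{sec:moves} we use sequences of elementary moves to change the orientation of $Q$, in any Dynkin type. In section \ref{sec:normal} we define the normal form and construct the tilting complex which proves both theorems.

\section{$m$-cluster tilting objects}\label{sec:arrays}

Silting objects are basic and are taken up to isomorphism, and modules are finitely generated right modules. For a silting object $U$ put
$$\mc Y_U=\{X\in\mc D^b(H):\Hom(U,X[i])=0\text{ for all }i\leqslant0\}.$$
This subcategory is closed under extensions, direct summands and $[-1]$. We use the following known facts, valid for every Dynkin quiver.

\begin{enumerate}
\item[(S1)] The relation $\leqslant$ is a partial order, and $U\leqslant V$ if and only if $\mc Y_U\subseteq\mc Y_V$ \cite{AI}, \cite{KY}.
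\item[(S2)] Let $\mc F$ consist of the objects $X[d]$, with $X$ an indecomposable module and $0\leqslant d<m$, and of the indecomposable summands of $H[m]$. It is a fundamental domain for $\mc C_m(H)$. The elements of $\mc S_m(Q)$ are the silting objects with all summands in $\mc F$, and they map bijectively to the $m$-cluster tilting objects \cite{BRT}. An almost complete $m$-cluster tilting object has exactly $m+1$ complements \cite{ZZ}.
\item[(S3)] Let $\bar V$ be a silting object with one indecomposable summand deleted. The silting objects containing $\bar V$ form a chain $\cdots<V_t<V_{t+1}<\cdots$ indexed by $\mathbb Z$, in which neighbours are related by mutation \cite{AI}, \cite{IY}.
\item[(S4)] For a silting object $U$, the interval $[U,U[1]]$ is the poset of support $\tau$-tilting $\End(U)$-modules, ordered with $\End(U)$ at the bottom. In the notation of (S3), the set $\{t:U\leqslant V_t\leqslant U[1]\}$ is empty or consists of two consecutive integers \cite{AIR}, \cite{IJY}.
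\end{enumerate}

For the rest of this section $Q$ is the linear orientation of $A_n$ and $h=n+1$. Label the indecomposable modules $X_{pq}$, $1\leqslant p<q\leqslant h$, so that for $p<q<r$ there are triangles
\begin{equation}\label{tri}
X_{pq}\rightarrow X_{pr}\rightarrow X_{qr}\rightarrow X_{pq}[1].
\end{equation}

\begin{defn}
An \emph{array} is a family of integers $d_{pq}$, $0\leqslant p<q\leqslant h$, such that for all $p<q<r$,
\begin{align}
d_{pr}&\geqslant\min(d_{pq},\,d_{qr}),\tag{T1}\\
d_{qr}&\geqslant\min(d_{pr},\,d_{pq}-1),\tag{T2}\\
d_{pq}&\geqslant\min(d_{pr},\,d_{qr}+1).\tag{T3}
\end{align}
The entries $d_{pj}$, $p<j$, form its $j$-th \emph{column}. By convention $d_{pp}=\infty$.
\end{defn}

Adding $1$ to all entries of an array $d$ gives another array, which we denote by $d+1$.

Let $U\geqslant H$ be a silting object. For $p\geqslant1$ let $d_{pq}(U)\geqslant 0$ be the integer such that $X_{pq}[t]\in\mc Y_U$ exactly when $t<d_{pq}(U)$, and put $d_{0q}(U)=1$. Then $d(U)$ is an array. For $p\geqslant1$ the three inequalities follow from the three rotations of \eqref{tri}, since $\mc Y_U$ is closed under extensions. For $p=0$ they reduce to $d_{qr}\geqslant0$.

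For $p\geqslant1$ we have $d_{pq}(H)=0$ and $d_{pq}(U[1])=d_{pq}(U)+1$. By (S1), $U\leqslant V$ if and only if $d(U)\leqslant d(V)$ entrywise. Hence
\begin{equation}\label{twoterm}
U\leqslant V\leqslant U[1]\iff 0\leqslant d_{pq}(V)-d_{pq}(U)\leqslant1\ \text{ for all }p<q.
\end{equation}

We will record each column by two \emph{marks}. A mark is a pair of integers, and marks are totally ordered by
$$(i,a)<(l,b)\iff i<l,\ \text{ or }\ i=l\text{ and }a>b.$$

\begin{defn}\label{marks}
Let $d$ be an array and $1\leqslant j\leqslant h$. Let $a$ be the largest entry of column $j$, and put
$$i=\max\{p<j:d_{pj}=a\},\qquad i^*=\max\{p<j:d_{pj}\geqslant a-1\}.$$
The marks of column $j$ are $x_j=(i,a)$ and $y_j=(i^*,a-1)$.
\end{defn}

Notice that $i\leqslant i^*$, so $x_j<y_j$. When $d=d(U)$ we write $a_j(U)$, $x_j(U)$ and $y_j(U)$ for $a$, $x_j$ and $y_j$.

\begin{lem}\label{column}
In the notation of definition \ref{marks} the following hold.
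\begin{enumerate}
\item[(a)] $d_{pj}=\min(a,d_{pi})$ for $p\leqslant i$.
\item[(b)] $d_{ip}=d_{pj}+1\leqslant a$ for $i<p<j$.
\item[(c)] $d_{ii^*}\geqslant a$, and $d_{it}\leqslant a-1$ for $i^*<t<j$.
\end{enumerate}
In particular an array is determined by $(x_1,\dots,x_h)$.
\end{lem}

\begin{proof}
Part (a) is clear for $p=i$. For $p<i$ use the triple $p<i<j$. Then (T1) gives $d_{pj}\geqslant\min(d_{pi},a)$, and (T3) gives $d_{pi}\geqslant\min(d_{pj},a+1)=d_{pj}$. Since also $d_{pj}\leqslant a$, equality follows.

For (b) use the triple $i<p<j$, where $d_{pj}<a$. Then (T2) forces $d_{pj}\geqslant d_{ip}-1$, and (T3) gives $d_{ip}\geqslant d_{pj}+1$. Part (c) follows from (b) and the definition of $i^*$.

Finally, (a) and (b) express column $j$ in terms of $x_j$ and the earlier columns.
\end{proof}

\begin{lem}\label{stack}
In the same notation the following hold.
\begin{enumerate}
\item[(a)] $x_j\leqslant x_t$ for $i<t<j$.
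\item[(b)] $d_{pt}=\min(d_{pi},d_{it})$ for $p\leqslant i<t\leqslant j$.
\item[(c)] $y_j\leqslant x_t$ for $i^*<t<j$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout we write $x_t=(q,b)$.

(a) If $q>i$ there is nothing to prove. If $q=i$ then $b=d_{it}\leqslant a$, as required. Suppose that $q<i$. Lemma \ref{column} for column $t$ gives $d_{qi}=d_{it}+1\leqslant b$. For column $j$ it gives $d_{it}=d_{tj}+1\leqslant a$ and $d_{qj}=\min(a,d_{qi})\geqslant d_{it}$. Now (T2) for $q<t<j$ yields
$$d_{tj}\geqslant\min(d_{qj},b-1)\geqslant d_{it}=d_{tj}+1,$$
a contradiction.

(b) We use induction on $t$. By (a) we have $q\geqslant i$. If $q=i$ the claim is lemma \ref{column}(a) for column $t$. If $q>i$, that lemma and the inductive hypothesis give
$$d_{pt}=\min(b,d_{pq})=\min(b,d_{pi},d_{iq})=\min(d_{pi},d_{it}).$$

(c) By (a) we have $q\geqslant i$, so lemma \ref{column} gives
$$\min(b,d_{iq})=d_{it}\leqslant a-1.$$
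If $q>i^*$ there is nothing to prove. If $q=i^*$ then $d_{iq}\geqslant a$, so $b\leqslant a-1$ and $y_j\leqslant x_t$. If $q<i^*$, apply part (b) and lemma \ref{column}(b) to column $t$. They give
$$a\leqslant d_{ii^*}=\min(d_{iq},d_{qi^*})\leqslant\min(d_{iq},b)\leqslant a-1,$$
which is impossible.
\end{proof}

The next lemma is the main combinatorial step.

\begin{lem}\label{key}
Let $d,d'$ be arrays with $0\leqslant d'_{pq}-d_{pq}\leqslant1$ for all $p<q<j$. Let their $j$-th columns have marks $x=(i,a)$, $y=(i^*,a-1)$ and $x'=(l,b)$, $y'=(l^*,b-1)$ respectively. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $x\leqslant x'<y\leqslant y'$.
\item[(2)] $b=a$, and $0\leqslant d'_{pj}-d_{pj}\leqslant1$ for all $p<j$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (2). Then $d'_{ij}\geqslant a$, $d_{lj}\geqslant a-1$ and $d'_{i^*j}\geqslant a-1$. Hence $i\leqslant l\leqslant i^*\leqslant l^*$, and (1) follows.

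Now assume (1). Again we have $i\leqslant l\leqslant i^*\leqslant l^*$. We proceed in three steps.

\emph{Step 1: $b\geqslant a$ and $d_{il}\geqslant a$.} If $l=i^*$ these follow from $x'<y$ and from lemma \ref{column}(c) respectively. Let $l<i^*$. By lemma \ref{stack}(b) and lemma \ref{column}(b) for $d'$,
$$a\leqslant d_{ii^*}\leqslant d'_{ii^*}=\min(d'_{il},d'_{li^*})\leqslant d'_{li^*}\leqslant b.$$
In particular $d_{li^*}\geqslant d'_{li^*}-1\geqslant a-1$. If $i=l$ then $d_{il}=\infty$. Otherwise (T3) for $i<l<i^*$ gives $d_{il}\geqslant a$.

\emph{Step 2: $b\leqslant a$.} If $i^*=l^*$ this follows from $y\leqslant y'$. Let $i^*<l^*$. By lemma \ref{column}(c) we have $d_{il^*}\leqslant a-1$ and $d_{ll^*}\geqslant d'_{ll^*}-1\geqslant b-1$. Using (T1) if $i<l$, we obtain
$$a-1\geqslant d_{il^*}\geqslant\min(d_{il},d_{ll^*})\geqslant\min(a,b-1).$$
Hence $b\leqslant a$.

\emph{Step 3: comparison of the columns.} We now know that $b=a$. By step 1 and lemma \ref{column}(b), $d_{lj}\in\{a-1,a\}$. Since $d'_{lj}=a$, this settles the case $p=l$.

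Let $p<l$. For the triple $p<l<j$, (T1) gives $d_{pj}\geqslant\min(d_{pl},a-1)$ and (T3) gives $d_{pl}\geqslant d_{pj}$. Since $d'_{pj}=\min(a,d'_{pl})$, it follows that
$$d_{pj}\leqslant\min(a,d_{pl})\leqslant d'_{pj}\leqslant\min(a,d_{pl}+1)\leqslant d_{pj}+1.$$

Let $l<p<j$. Then $d'_{il}\geqslant a\geqslant d'_{lp}$, so lemma \ref{stack}(b) gives $d'_{ip}=d'_{lp}$. By lemma \ref{column}(b),
$$d'_{pj}-d_{pj}=d'_{lp}-d_{ip}=d'_{ip}-d_{ip}\in\{0,1\}.$$
This proves (2).
\end{proof}

\begin{prop}\label{interlace}
Let $U,V\geqslant H$ be silting objects. Then $U\leqslant V\leqslant U[1]$ if and only if for each $j$ one of the following holds:
\begin{align}
x_j(U)\leqslant x_j(V)<y_j(U)\leqslant y_j(V),\tag{I0}\\
x_j(V)<x_j(U)\leqslant y_j(V)<y_j(U).\tag{I1}
\end{align}
When this is so, $a_j(V)-a_j(U)$ is $0$ in case \textup{(I0)} and $1$ in case \textup{(I1)}.
\end{prop}

\begin{proof}
Condition (I0) is condition (1) of lemma \ref{key} for the pair $(d(U),d(V))$. Passing from $d(U)$ to $d(U)+1$ replaces each mark by its immediate predecessor, so (I1) is condition (1) for the pair $(d(V),d(U)+1)$. The requirement that corresponding entries differ by $0$ or $1$ is the same for both pairs.

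If $U\leqslant V\leqslant U[1]$ then \eqref{twoterm} gives $a_j(V)-a_j(U)\in\{0,1\}$, and lemma \ref{key} gives (I0) or (I1) accordingly. Conversely, if (I0) or (I1) holds for each $j$, then lemma \ref{key} and induction on $j$ give the right hand side of \eqref{twoterm}.
\end{proof}

\section{Derived equivalences and elementary moves}\label{sec:moves}

In this section $Q$ is any Dynkin quiver. The case $m=1$ of the following theorem is due to Ladkani \cite{L}.

\begin{thm}\label{orient}
The derived equivalence class of $R_m(Q)$ depends only on $m$ and on the underlying graph of $Q$.
\end{thm}

We may assume that $Q$ has at least two vertices. Any two orientations of a tree are connected by reflections, so it is enough to treat one reflection. Let $P$ be a simple projective module, write $H=P\oplus\bar H$, and let $H'=\tau^{-1}P\oplus\bar H$ be the corresponding APR tilting module. Then $H\leqslant H'$, and we must compare the two-term algebras of
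$$\mc S=[H,H[m]]\qquad\text{and}\qquad\mc S'=[H',H'[m]].$$

The fundamental domain for $H'$ is obtained from $\mc F$ by replacing $P$ with $P'=\tau^{-1}P[m]$, and $P\cong P'$ in $\mc C_m(H)$. By (S2), the elements of $\mc S\setminus\mc S'$ are those of the form $\bar V\oplus P$, and the elements of $\mc S'\setminus\mc S$ are the objects $\bar V\oplus P'$ for the same $\bar V$.

Fix such a $\bar V$ and consider the chain $(V_t)$ of (S3). Each of the intervals $\mc S$ and $\mc S'$ contains exactly $m+1$ members of the chain, necessarily consecutive, and $m$ of them are common to both. We cannot have $\bar V\oplus P'\leqslant\bar V\oplus P$, as this would put $\bar V\oplus P'$ in $\mc S$. So we can number the chain in such a way that
$$V_0=\bar V\oplus P,\qquad V_1,\dots,V_m\in\mc S\cap\mc S',\qquad V_{m+1}=\bar V\oplus P'.$$
In type $A_n$ this is one full turn of a diagonal under the elementary polygonal move.

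The summands of $\bar V$ lie in $\mc F\setminus\{P\}$. Since $P$ is simple projective and $\tau^{-1}P$ is not projective, we have $\Hom(\bar V,P)=0=\Hom(P',\bar V)$. The approximations which define the next mutation at either end are therefore zero, and
\begin{equation}\label{ends}
V_{-1}=\bar V\oplus P[-1],\qquad V_{m+2}=\bar V\oplus P'[1].
\end{equation}

Let $A=R(\mc S\cup\mc S')$ and $P_U=e_{UU}A$. The space $\Hom_A(P_V,P_U)$ is spanned by $e_{UV}$ if $U\leqslant V\leqslant U[1]$, and is zero otherwise. Taking $U=V_t$ in (S4) shows that $V_{t+1}\leqslant V_t[1]$ and $V_{t+2}\not\leqslant V_t[1]$. Hence the elements $e_{V_tV_{t+1}}$ define a complex
$$K_{\bar V}:\quad 0\rightarrow P_{V_{m+1}}\rightarrow P_{V_m}\rightarrow\cdots\rightarrow P_{V_0}\rightarrow0.$$

\begin{lem}\label{exact}
The complex $\Hom_A(P_W,K_{\bar V})$ is exact for $W\in\mc S'$, and the complex $\Hom_A(K_{\bar V},P_U)$ is exact for $U\in\mc S$.
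\end{lem}

\begin{proof}
The first complex has a one-dimensional term for each $t\in\{0,\dots,m+1\}$ with $W[-1]\leqslant V_t\leqslant W$, and its other terms are zero. By (S4), the set of all integers $t$ satisfying these inequalities is empty or of the form $\{s,s+1\}$. If $0\leqslant s\leqslant m$, the differential sends $e_{V_{s+1}W}$ to $e_{V_sW}$, so the complex is exact. It remains to exclude $s=-1$ and $s=m+1$.

If $s=-1$ then \eqref{ends} gives $H'\leqslant W\leqslant\bar V[1]\oplus P$. This contradicts $\Ext^1_H(\tau^{-1}P,P)\neq0$. If $s=m+1$ then $H'\leqslant V_{m+2}\leqslant W\leqslant H'[m]$, although $V_{m+2}\notin\mc S'$.

For the second complex the relevant integers are those with $U\leqslant V_t\leqslant U[1]$, and the same two cases must be excluded. If $s=-1$ then $H\leqslant U\leqslant V_{-1}\leqslant H[m]$, although $V_{-1}\notin\mc S$. If $s=m+1$ then $\bar V\oplus P'[1]\leqslant U[1]\leqslant H[m+1]$. This contradicts $\Ext^1_H(\tau^{-1}P,H)\neq0$.
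\end{proof}

\begin{proof}[Proof of theorem \ref{orient}]
Let $\mc N$ be the thick subcategory of $K^b(\proj A)$ generated by the complexes $K_{\bar V}$. The triangulated subcategories generated by the $P_U$ with $U\in\mc S$, and with $U\in\mc S'$, are $K^b(\proj R(\mc S))$ and $K^b(\proj R(\mc S'))$. By lemma \ref{exact} the first is right orthogonal to $\mc N$ and the second is left orthogonal to $\mc N$. So both embed fully faithfully in the Verdier quotient $K^b(\proj A)/\mc N$.

In the quotient $K_{\bar V}$ is zero, so each of its end terms lies in the triangulated subcategory generated by its other terms. Both images therefore contain every $P_U$, and both embeddings are equivalences. By Rickard's theorem \cite{Ri}, $R(\mc S)$ and $R(\mc S')$ are derived equivalent.
\end{proof}

\section{Reduction to normal form}\label{sec:normal}

We return to the linear orientation of $A_n$, with $h=n+1$. Let $\bm=(m_1,\dots,m_n)$ be a sequence of non-negative integers.

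\begin{defn}
For $1\leqslant j\leqslant h$ let $C_j$ be the chain of marks
$$C_j=\{(0,1)\}\cup\{(i,a):1\leqslant i<j,\ 1\leqslant a\leqslant m_i\},$$
and give $B=C_1\times\cdots\times C_h$ the product order. Let $\Tam(\bm)$ be the subposet of all $c\in B$ such that
$$c_j=(i,a)\ \text{ and }\ i<t<j\quad\Longrightarrow\quad c_j\leqslant c_t.$$
The \emph{normal form} is the incidence algebra of $\Tam(\bm)$.
\end{defn}

The next lemma is a variant of the known bracket vector descriptions \cite{BFP}, \cite{CPS}. We include the proof in order to fix conventions.

\begin{lem}\label{tamari}
$\Tam(\bm)$ is the $\nu$-Tamari lattice for $\nu=NE^{m_1}N\cdots NE^{m_n}N$.
\end{lem}

\begin{proof}
The $\nu$-Tamari lattice consists of the paths weakly above $\nu$ with the same end points. Read a path as instructions for a stack which initially holds $(0,1)$. For $i\leqslant n$ the $i$-th north step pushes $(i,m_i),\dots,(i,1)$, and an east step removes the top mark. The path stays weakly above $\nu$ exactly when $(0,1)$ is never removed.

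Let $c_j$ be the top mark just before the $j$-th north step. At that moment the stack consists of the marks $(i,a)\in C_j$ with $(i,a)\leqslant c_t$ for all $i<t\leqslant j$. This gives a bijection between the paths and $\Tam(\bm)$. Put $r(s)=j$ if the mark $s$ is removed after exactly $j-1$ north steps. Then $c\leqslant c'$ if and only if $r\leqslant r'$ pointwise.

In this language the covering move of \cite{PV} is as follows. Take the last mark $s$ removed at some time $j\leqslant h$, and increase $r(s)$ to the first $j'>j$ by which all marks pushed by north steps $j,\dots,j'-1$ have been removed. The other values of $r$ do not change. So these moves increase $r$.

Conversely, let $r\leqslant r'$ and $r\neq r'$. Let $s$ be the least mark with $r(s)<r'(s)$, and put $j=r(s)$. A mark which lies under $s$ in the stack for $r$ also lies under $s$ for $r'$, and its two removal times agree. Hence it is removed later than $j$, so $s$ is the last mark removed at time $j$. All marks pushed by north steps $j,\dots,r'(s)-1$ have been removed by time $r'(s)$ for $r'$, hence also for $r$. Therefore the move at $s$ has $j'\leqslant r'(s)$, and its result is still at most $r'$. By induction $r'$ is reached from $r$ by covering moves.
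\end{proof}

East steps at the end of $\nu$ have no effect on the lattice. So $\Tam(m,\dots,m)$ is the $m$-Tamari lattice of size $h$, which has $\frac1{mh+1}\binom{(m+1)h}{h}$ elements.

From now on we assume that $\bm$ satisfies \eqref{star}. Let $\mc S(\bm)$ be the set of silting objects $U\geqslant H$ with $d_{pq}(U)\leqslant m_p$ for all $1\leqslant p<q$. In particular $\mc S(m,\dots,m)=\mc S_m(Q)$.

\begin{prop}\label{bij}
The map $U\mapsto x(U)=(x_1(U),\dots,x_h(U))$ is a bijection $\mc S(\bm)\rightarrow\Tam(\bm)$. Moreover $\mc S(\bm)=[H,T]$ for a silting object $T$.
\end{prop}

\begin{proof}
Choose $m\geqslant1$ at least as large as every $m_i$. Let $\mc A$ be the set of arrays with $d_{0q}=1$ for all $q$ and with all entries at most $m$. By (S1), lemma \ref{column} and lemma \ref{stack}(a) we have injections
$$\mc S_m(Q)\longrightarrow\mc A\longrightarrow\Tam(m,\dots,m).$$
By (S2) and \cite{FR}, \cite{T}, the first set has $\frac1{mh+1}\binom{(m+1)h}{h}$ elements, and so does the last. Hence both maps are bijections.

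If $U\in\mc S(\bm)$ then clearly $x(U)\in\Tam(\bm)$. Conversely let $U\in\mc S_m(Q)$ with $x(U)\in\Tam(\bm)$. We bound column $j$ of $d(U)$ by induction on $j$, writing $x_j=(i,a)$. For $1\leqslant p<i$ lemma \ref{column} gives $d_{pj}\leqslant d_{pi}\leqslant m_p$. For $p=i\geqslant 1$ we have $d_{pj}=a\leqslant m_p$. For $p>i$ we have $d_{pj}\leqslant a-1\leqslant m_p$, by \eqref{star} if $i\geqslant1$ and because $a=1$ if $i=0$. So $U\in\mc S(\bm)$.

Finally, put $d_{0q}=1$ and $d_{pq}=m_p$ for $p\geqslant1$. Then (T1) and (T3) are trivial, and (T2) follows from \eqref{star} and $m_q\geqslant0$. This array lies in $\mc A$, so it equals $d(T)$ for some $T$, and $\mc S(\bm)=[H,T]$.
\end{proof}

The bijection $x$ does not in general preserve the order. We therefore replace each element $x(U)$ by an interval which starts there. For $U\in\mc S(\bm)$ put
$$J_j(U)=\{s\in C_j:x_j(U)\leqslant s<y_j(U)\},\qquad B_U=J_1(U)\times\cdots\times J_h(U),$$
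and let $I_U=B_U\cap\Tam(\bm)$.

The upper marks are located as follows. If $a_j(U)\geqslant2$ then $y_j(U)\in C_j$, because $1\leqslant a-1\leqslant d_{i^*j}\leqslant m_{i^*}$. If $a_j(U)=1$ then $y_j(U)=(j-1,0)$, which exceeds every element of $C_j$.

We regard modules over the incidence algebra of a finite poset $Y$ as covariant functors on $Y$, and write $\mc D^b(Y)$ for their derived category. For a convex subset $I$ let $k_I$ be the module which is $k$ on $I$, with identity maps, and zero elsewhere.

\begin{thm}\label{tilting}
For $U\in\mc S(\bm)$ put $|U|=\sum_ja_j(U)$ and $Z_U=k_{I_U}[-|U|]$. Then
$$Z=\bigoplus_{U\in\mc S(\bm)}Z_U$$
is a tilting complex in $\mc D^b(\Tam(\bm))$, and $\End(Z)\cong R(\mc S(\bm))$.
\end{thm}

To compute the morphisms we pass to the product of chains $B$.

\begin{lem}\label{embed}
There is a fully faithful triangle functor $\mc D^b(\Tam(\bm))\rightarrow\mc D^b(B)$ which sends $k_{I_U}$ to $k_{B_U}$ for every $U\in\mc S(\bm)$.
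\end{lem}

\begin{proof}
For $z\in B$ let $\rho(z)_j$ be the largest mark $(i,a)\in C_j$ such that $(i,a)\leqslant z_t$ for all $i<t\leqslant j$. It exists, since $(0,1)$ has this property. The definitions give $\rho(z)\in\Tam(\bm)$ and $\rho(z)\leqslant z$. If $c\in\Tam(\bm)$ and $c\leqslant z$, then each $c_j$ has the above property, so $c\leqslant\rho(z)$. Thus $\rho:B\rightarrow\Tam(\bm)$ is order preserving, and
$$c\leqslant z\iff c\leqslant\rho(z)\qquad\text{for }c\in\Tam(\bm),\ z\in B.$$
Consequently the exact functor $M\mapsto M\circ\rho$ sends the indecomposable projective at $c$ to the indecomposable projective at $c$, and it is fully faithful on projectives. Incidence algebras have finite global dimension, so it is fully faithful on bounded derived categories.

It remains to show that $z\in B_U$ if and only if $\rho(z)\in B_U$. If $z\in B_U$ then $x(U)\leqslant\rho(z)\leqslant z$, so $\rho(z)\in B_U$.

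Conversely let $\rho(z)\in B_U$, so that $z\geqslant x(U)$. Suppose that $z_j\geqslant y_j(U)=(i^*,a-1)$ for some $j$. Then $y_j(U)\in C_j$, and lemma \ref{stack}(c) gives $y_j(U)\leqslant x_t(U)\leqslant z_t$ for $i^*<t<j$. Hence $y_j(U)\leqslant\rho(z)_j$, contrary to $\rho(z)\in B_U$. So $z\in B_U$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tilting}]
By lemma \ref{embed} we may compute morphisms in $\mc D^b(B)$. There $Z_U$ becomes the external tensor product of the indecomposable objects
$$Z_{U,j}=k_{J_j(U)}[-a_j(U)]\in\mc D^b(C_j),\qquad1\leqslant j\leqslant h.$$

\emph{Morphisms.} The minimal projective resolution of $k_{J_j(V)}$ has the projective at $x_j(V)$ in degree $0$ and the projective at $y_j(V)$ in degree $-1$. The latter is to be read as zero if $y_j(V)\notin C_j$. Hence, for $M=k_{J_j(U)}$, the groups $\Ext^*(k_{J_j(V)},M)$ are the cohomology of the two-term complex
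$$M(x_j(V))\longrightarrow M(y_j(V)).$$
This cohomology is non-zero exactly when one of the two marks lies in $J_j(U)$ and the other does not. So it is $k$ in degree $0$ if (I0) holds, $k$ in degree $1$ if (I1) holds, and zero otherwise.

Now apply the K\"unneth formula and proposition \ref{interlace}. If $U\leqslant V\leqslant U[1]$ fails, some factor vanishes, and $\Hom(Z_V,Z_U[t])=0$ for all $t$. If it holds, the $j$-th $\Ext$ group lies in degree $a_j(V)-a_j(U)$. So $\Hom(Z_{V,j},Z_{U,j}[t])$ is $k$ for $t=0$ and zero otherwise, and the same is true of $\Hom(Z_V,Z_U[t])$. In particular $\Hom(Z,Z[t])=0$ for $t\neq0$.

\emph{Relations.} The indecomposable objects of $\mc D^b(C_j)$ form the mesh category of $\mathbb ZA_{|C_j|}$ \cite[I.5.6]{Ha}. In type $A$ the signs can be chosen so that all mesh squares commute. Then all paths between two given vertices represent the same morphism, and this morphism spans the $\Hom$ space.

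For $U\leqslant V\leqslant U[1]$ let $f_{UV}:Z_V\rightarrow Z_U$ be the tensor product of the morphisms $Z_{V,j}\rightarrow Z_{U,j}$ represented by paths. The $f_{UV}$ form a basis of $\End(Z)$. A composite of paths is a path, so $f_{UV}f_{VW}=f_{UW}$ if $W\leqslant U[1]$. Otherwise the composite is zero, because $\Hom(Z_W,Z_U)=0$. Therefore $e_{UV}\mapsto f_{UV}$ is an isomorphism $R(\mc S(\bm))\rightarrow\End(Z)$.

\emph{Generation.} The set $I_U$ has least element $x(U)$. So $k_{I_U}$ has the simple module at $x(U)$ as its top, and its other composition factors sit at larger elements. By proposition \ref{bij} every element of $\Tam(\bm)$ is of the form $x(U)$. Descending induction shows that all simple modules lie in the triangulated subcategory generated by the $Z_U$. Hence $Z$ is a tilting complex.
\end{proof}

Theorem \ref{general} now follows from lemma \ref{tamari}, proposition \ref{bij}, theorem \ref{tilting} and Rickard's theorem \cite{Ri}. The case $\bm=(m,\dots,m)$, combined with theorem \ref{orient}, proves theorem \ref{main}.

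We note one consequence for the algebras studied in \cite{M}.

\begin{cor}
Let $Q$ be of type $A_n$ and let $H\leqslant U\leqslant H[m-1]$. Then $\Lambda=\End_{\mc D^b(H)}(U)$ is an $m$-cluster tilted algebra, and the derived category of its poset of support $\tau$-tilting modules, ordered as in \textup{(S4)}, embeds fully faithfully in that of the $m$-Tamari lattice of size $n+1$.
\end{cor}

\begin{proof}
The summands of $U$ are modules shifted by $0,\dots,m-2$ and projectives shifted by $m-1$. Hence $\Hom(U,(\tau^{-1}[m])^tU)=0$ for $t\neq0$, and $\Lambda=\End_{\mc C_m(H)}(U)$.

The interval $[U,U[1]]$ lies in $\mc S_m(Q)$, and any $V\leqslant W$ in it satisfy $W\leqslant U[1]\leqslant V[1]$. So its incidence algebra is $eR_m(Q)e$ for an idempotent $e$, and its bounded complexes of projectives embed fully faithfully in those of $R_m(Q)$. Now apply (S4) and theorem \ref{main}.
\end{proof}

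\begin{ex}\label{example}
Let $n=m=2$. The triples $d_{12}d_{13}d_{23}$ of the twelve objects of $\mc S_2(Q)$ are
$$000,\ 001,\ 002,\ 100,\ 110,\ 111,\ 112,\ 120,\ 200,\ 211,\ 221,\ 222.$$
Number the marks $(0,1)<(1,2)<(1,1)<(2,2)<(2,1)$ as $0,\dots,4$ and omit the one-element chain $C_1$. Then $\Tam(2,2)$ consists of the pairs $(c_2,c_3)\in\{0,1,2\}\times\{0,\dots,4\}$ with $c_3\leqslant c_2$ or $c_3\geqslant3$. For $d_{12}=0,1,2$ the interval $J_2$ is $\{0,1,2\}$, $\{2\}$, $\{1\}$ respectively, and $J_3$ is as follows.
$$
\begin{array}{c|cccccc}
d_{13}d_{23}&00&10&20&21&01,\,11&02,\,12,\,22\\ \hline
J_3&\{0,\dots,4\}&\{2,3,4\}&\{1\}&\{1,2,3\}&\{4\}&\{3\}
\end{array}
$$
\end{ex}

\begin{rem}\label{needed}
The zero relations in $R_m(Q)$ cannot be omitted. Derived equivalent algebras have integrally congruent Cartan matrices $C$, so $\det(C+C^{\mathsf T})$ is a derived invariant. A direct computation gives the value $4$ for $\Tam(2,2)$. For the full incidence algebra of the twelve triples of example \ref{example}, ordered entrywise, it gives $24$.

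Interval modules are also the basic tool in the work of Rognerud \cite{Ro} and Kleinau \cite{K} on the case $m=1$, and in Gottesman's tilting complexes for lattices of order ideals of grids \cite{Gt}. The complexes $K_{\bar V}$ of section \ref{sec:moves} play a role similar to that of Kleinau's interval mutations. A different description of the $m$-Cambrian order is given in \cite{CFH}.
\end{rem}

\end{document}
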